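\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[Maps between standard modules in rank two]{Maps between standard modules for rational Cherednik algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth, Gusenbauer, Juteau and Lanini found a necessary condition, in terms of tableaux, for a non-zero map to exist between two standard modules of a rational Cherednik algebra. For every finite subgroup of $\mathrm{GL}_2(\CC)$ and every parameter, we strengthen it to a necessary and sufficient condition by replacing their single pair of tableaux with a matching. We also compute the dimension of the space of maps, by a piecewise linear recursion on a finite root system. This dimension is at most six, and six occurs. In arbitrary rank we extend their condition to all flags and turn it into an upper bound for the dimension.
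\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Our aim is to decide when there is a non-zero map $\Delta_c(\lambda)\to\Delta_c(\mu)$ between standard modules for a rational Cherednik algebra. Griffeth, Gusenbauer, Juteau and Lanini \cite{GGJL} showed that such a map forces inequalities between one tableau of shape $\lambda$ and one of shape $\mu$, along each flag of strata. Their condition is not sufficient, even in rank two. We prove that in rank two one obtains a necessary and sufficient condition by asking for a matching of \emph{all} tableaux, after adding to $\lambda$ and $\mu$ representations lying outside the interval between them. We then compute the dimension of the space of maps. Both results hold for all parameters and all finite subgroups of $\mathrm{GL}_2(\CC)$, including the groups $G(r,p,2)$ and the nineteen exceptional groups $G_4,\dots,G_{22}$.

In higher rank we prove less: a sharper necessary condition, but no converse. Its proof is short and is included in this introduction.

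\subsection{Data} Let $V$ be a complex vector space of dimension $n$ and let $G\subseteq \mathrm{GL}(V)$ be a finite group, which need not be generated by its set $R$ of reflections. For $r\in R$ choose a non-zero $\alpha_r\in V^*$ vanishing on $\mathrm{fix}(r)$, and a number $c_r$ depending only on the conjugacy class of $r$. Let $H_c$ be the resulting rational Cherednik algebra, with the conventions of \cite{GGJL}, which are recalled in \ref{standard}.

The irreducible $G$-modules are denoted $S^\lambda$, and the standard modules $\Delta_c(\lambda)$. The central element $z=\sum_{r\in R}c_r(1-r)$ of $\CC G$ acts on $S^\lambda$ by a scalar $c_\lambda$, and $\lambda>_c\mu$ means that $c_\lambda-c_\mu\in\ZZ_{>0}$. Put
$$h(\lambda,\mu)=\dim\Hom_{H_c}(\Delta_c(\lambda),\Delta_c(\mu)).$$
For $\lambda\ne\mu$ this vanishes unless $\lambda>_c\mu$.

\subsection{Tableaux} \label{tableaux} Fix any complete flag $0=V_0\subset V_1\subset\dots\subset V_n=V$ of subspaces. Its stabilizer $N$ in $G$ is abelian, and there is a basis $x_1,\dots,x_n$ of $V^*$ such that $V_{n-j}=\{x_1=\dots=x_j=0\}$ and $N$ acts on $x_j$ by a character $\xi_j$. Let $\phi_j=\sum c_r r$, the sum being over the reflections that fix $V_{n-j}$ pointwise but not $V_{n-j+1}$. Then $\phi_1+\dots+\phi_j$ commutes with $N$ and is central in the group algebra of the pointwise stabilizer of $V_{n-j}$. Hence each $S^\nu$ has a basis of joint eigenvectors for $N$ and the $\phi_j$.

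We fix such a basis and call its elements the \emph{tableaux} of $S^\nu$. The tableaux of a direct sum are those of its summands. A tableau $T$ determines a character $\chi_T$ of $N$ and an eigenvalue $c_{T,j}$ of each $\phi_j$. For two tableaux put
$$m_j(T,U)=c_{U,j}-c_{T,j}.$$
We call $(T,U)$ \emph{compatible} if every $m_j=m_j(T,U)$ is an integer and $\chi_T=\chi_U\,\xi_1^{m_1}\cdots\xi_n^{m_n}$.

Theorem 1.1 of \cite{GGJL} concerns reflection groups and flags of closures of strata. It states that if $h(\lambda,\mu)\neq0$, then there are tableaux $T$ of $S^\lambda$ and $U$ of $S^\mu$ with $m_j(T,U)\in\ZZ_{\ge0}$ for all $j$. Theorem 1.2 there is a recursive refinement that also records the action of normalizers.

\subsection{Existence of maps} When $n=2$, a flag is just a line $S\subset V$. We write $T\succeq U$ if $(T,U)$ is compatible and $m_1(T,U)\geq0$.

\begin{theorem}\label{existence}
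Suppose $\dim V=2$ and $\lambda>_c\mu$. There is a non-zero map $\Delta_c(\lambda)\to\Delta_c(\mu)$ if and only if there are finite dimensional $G$-modules $A$ and $B$, possibly zero, such that
\begin{enumerate}[\rm(a)]
\item every constituent $S^\nu$ of $A$ has $\nu<_c\mu$, and every constituent $S^\nu$ of $B$ has $\nu>_c\lambda$;
\item for each line $S\subset V$ there is a bijection $T\mapsto U$ from the tableaux of $S^\lambda\oplus A$ to the tableaux of $S^\mu\oplus B$ with $T\succeq U$ for all $T$.
\end{enumerate}
If such modules exist, they may be chosen with $\dim A<\dim S^\mu$ and $\dim B<\dim S^\lambda$.
\end{theorem}

This is a finite check. There are at most three orbits of lines whose stabilizer contains a non-scalar element, and (b) for any one line implies (b) for the lines with scalar stabilizer. For $\mu$ trivial we may take $A=0$, and the theorem says which representations occur in the joint kernel of the Dunkl operators. For real groups that question goes back to \cite{DJO}.

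\subsection{Dimensions} \label{dims} Keep the hypotheses of Theorem \ref{existence} and put $m=c_\lambda-c_\mu$. Let $Q$ be the lattice of pairs $\gamma=(\gamma_0,\gamma_1)$ of virtual representations of $G$. Writing $\la\cdot,\cdot\ra$ for the inner product of characters, we equip $Q$ with the form
$$(\gamma,\gamma')=2\la\gamma_0,\gamma'_0\ra+2\la\gamma_1,\gamma'_1\ra-\la V^*\otimes\gamma_0,\gamma'_1\ra-\la V^*\otimes\gamma'_0,\gamma_1\ra .$$
This is the root lattice of the bipartite McKay graph $\Gamma$, which is a disjoint union of affine Dynkin diagrams. The real roots of $\Gamma$ killed by
$$\ell(\gamma)=\tr(c_\lambda-z\mid\gamma_1)-\tr(c_\lambda+1-z\mid\Lambda^2V^*\otimes\gamma_0)$$
form a finite simply laced root system $\Phi$ (see \ref{roots}). Writing $\CC[V]^k$ for the polynomials of degree $k$, its set $\Phi^+$ of positive roots contains
$$\beta_\lambda=(0,S^\lambda)\qquad\text{and}\qquad\beta_\mu=(\CC[V]^{m-1}\otimes S^\mu,\ \CC[V]^m\otimes S^\mu).$$

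A linear function $\theta:Q\to\RR$ orders $\Phi^+$ by the \emph{slope} $\theta(\gamma)/(\dim\gamma_0+\dim\gamma_1)$. Move $\theta$ along a line segment from a point sufficiently close to $\theta^0(\gamma)=\dim\gamma_0$ to a point sufficiently close to $\theta^1(\gamma)=\la\gamma_1,S^\lambda\ra$. Choose the segment generically, so that there are no ties at its ends and the roots sharing a slope never span more than a plane. The order then changes finitely many times, by reversing orthogonal pairs and triples $\gamma,\gamma+\gamma',\gamma'$.

At the start, give $\beta_\mu$ the label $1$ and all other roots of $\Phi^+$ the label $0$. When a pair is reversed, both roots keep their labels. When a triple is reversed, the labels of $\gamma,\gamma+\gamma',\gamma'$ change by Lusztig's rule \cite{Lus}:
\begin{equation}\label{rule}
(a_1,a_2,a_3)\longmapsto(a_1+a_2-a,\ a,\ a_2+a_3-a),\qquad a=\min(a_1,a_3).
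\end{equation}

\begin{theorem}\label{dimension}
The final label of $\beta_\lambda$ is $h(\lambda,\mu)$.
\end{theorem}

\begin{corollary}\label{six}
If $\dim V=2$ then $h(\lambda,\mu)\le6$ for all $G$, $c$, $\lambda$ and $\mu$. Equality occurs for $G=G_{19}$, with $\mu$ trivial.
\end{corollary}

\subsection{Arbitrary rank} The next theorem contains Theorem 1.1 of \cite{GGJL}. Allowing flags that do not come from strata matters: such lines supply the decisive conditions in the example of \ref{G4}.

\begin{theorem}\label{bound}
For any $n$ and any complete flag of subspaces, $h(\lambda,\mu)$ is at most the number of compatible pairs $(T,U)$, with $T$ a tableau of $S^\lambda$ and $U$ a tableau of $S^\mu$, such that $m_j(T,U)\ge0$ for all $j$.
\end{theorem}

\begin{proof}
A map of standard modules is an equivariant polynomial $f=\sum_{\mathbf m}x^{\mathbf m}f_{\mathbf m}$, with $f_{\mathbf m}\in\Hom(S^\lambda,S^\mu)$, whose image is killed by the Dunkl operators. Let $y_1,\dots,y_n$ be the basis dual to $x_1,\dots,x_n$. By \eqref{Dunkl} below, the last condition reads
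$$x_j\frac{\partial f}{\partial x_j}=\sum_{r\in R}c_r\,\frac{\la\alpha_r,y_j\ra x_j}{\alpha_r}\,(r\circ f-f\circ r)\qquad(1\le j\le n).$$
Use the valuation on rational functions given by the lexicographically least exponent. The fraction $\la\alpha_r,y_j\ra x_j/\alpha_r$ has leading term $1$ if $x_j$ is the last variable occurring in $\alpha_r$, that is, if $r$ contributes to $\phi_j$. Otherwise it is zero or has positive valuation.

So if $\mathbf m$ is the least exponent of $f$, then $m_jf_{\mathbf m}=\phi_jf_{\mathbf m}-f_{\mathbf m}\phi_j$. Together with $N$-equivariance, this shows that the matrix entry of $f_{\mathbf m}$ from $T$ to $U$ vanishes unless $(T,U)$ is compatible and $m_j(T,U)=m_j$ for all $j$. Filtering the space of maps by least exponent gives the bound.
\end{proof}

Theorem \ref{existence} does not extend verbatim to rank three (see \ref{S4}), and we do not know what should replace it there.

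\subsection{Earlier work and method} In rank two, the structure of standard modules was determined for dihedral groups by Chmutova \cite{Chm}, and the maps between them for $G(r,1,2)$ by Gusenbauer \cite{Gus}. Balagovi\'c and Policastro \cite{BaPo} studied category $\mathcal O$ for $G_{12}$. In higher rank, Dunkl \cite{Dun} classified the maps into the polynomial representation for symmetric groups.

Our method is to retain only two consecutive graded pieces of $\Delta_c(\mu)$. They form a module for a deformed preprojective algebra in the sense of Crawley-Boevey and Holland \cite{CBH}. A related connection between rank two reflection groups and preprojective algebras appears in \cite{EtRa}. Lemmas \ref{lift} and \ref{euler} are due to Crawley-Boevey \cite{CB1,CB2}. For the preprojective algebra of a Dynkin quiver, Lemma \ref{key} can be deduced from Mizuno's classification of torsion classes \cite{Miz}, and the fact that Harder--Narasimhan multiplicities of generic modules obey \eqref{rule} is due to Baumann, Kamnitzer and Tingley \cite{BaKa,BKT}. We give direct proofs in our setting.

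\section{Cherednik algebras and pencils}

\subsection{Standard modules} \label{standard} The algebra $H_c$ is generated by $G$, the polynomial ring $\CC[V]$, and commuting Dunkl operators $y\in V$, which satisfy
$$[y,x]=\la x,y\ra-\sum_{r\in R}c_r\la\alpha_r,y\ra\frac{x-r(x)}{\alpha_r}\,r\qquad(x\in V^*).$$
They act on $\Delta_c(\mu)=\CC[V]\otimes S^\mu$ by
\begin{equation}\label{Dunkl}
y(p\otimes u)=\partial_y(p)\otimes u-\sum_{r\in R}c_r\la\alpha_r,y\ra\frac{p-r(p)}{\alpha_r}\otimes r(u).
\end{equation}
For dual bases $x_i$ and $y_i$, the element $\mathrm{eu}=\sum x_iy_i+z$ acts on $\CC[V]^k\otimes S^\mu$ by $c_\mu+k$. Thus a map $\Delta_c(\lambda)\to\Delta_c(\mu)$ is the same as a $G$-map from $S^\lambda$ to the kernel of the Dunkl operators in degree $c_\lambda-c_\mu$.

\emph{From here to the end of Section 4 we assume that $\dim V=2$ and $m=c_\lambda-c_\mu\in\ZZ_{>0}$.} Summing the commutation relation over dual bases gives
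\begin{equation}\label{yx}
\sum y_ix_i=\mathrm{eu}+2-z',\qquad z'=\sum_{r\in R}c_r\bigl(1-\det\nolimits_{V^*}(r)\,r\bigr).
\end{equation}
The central element $z'$ acts on $S^\nu$ as $z$ acts on $\Lambda^2V^*\otimes S^\nu$.

\subsection{The category $\cC$} A \emph{pencil} $X$ is a pair $X_0,X_1$ of finite dimensional $G$-modules with a $G$-map $x:V^*\otimes X_0\to X_1$. Equivalently, it is a representation of $\Gamma$, with all edges oriented from the vertices of $X_0$ to those of $X_1$. Its class is $[X]=(X_0,X_1)\in Q$, and its dimension is $\dim X_0+\dim X_1$.

An object of $\cC$ is a pencil together with a $G$-map $y:V\otimes X_1\to X_0$ such that
\begin{equation}\label{relations}
\sum x_iy_i=c_\lambda-z\ \text{ on }X_1,\qquad\sum y_ix_i=c_\lambda+1-z'\ \text{ on }X_0.
\end{equation}
Morphisms are pairs of $G$-maps commuting with $x$ and $y$. This is an abelian category in which all objects have finite length.

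By \eqref{yx}, the pieces of degrees $m-1$ and $m$ of $\Delta_c(\mu)$ form an object $Y$ of class $\beta_\mu$. The pair $(0,S^\lambda)$ is a simple object $X_\lambda$ of class $\beta_\lambda$, and
\begin{equation}\label{hom}
h(\lambda,\mu)=\dim\Hom_\cC(X_\lambda,Y).
\end{equation}

\begin{lemma}[{\cite[Theorem 3.3]{CB2}}]\label{lift}
A pencil underlies an object of $\cC$ if and only if $\ell$ vanishes on the class of each of its indecomposable summands.
\end{lemma}

\begin{proof}
Consider the linear map $y\mapsto(\sum y_ix_i,\sum x_iy_i)$ into $\End_G(X_0)\oplus\End_G(X_1)$. Under the pairing $\tr(\psi_1\psi'_1)-\tr(\psi_0\psi'_0)$, the annihilator of its image is the endomorphism ring of the pencil. So \eqref{relations} has a solution if and only if
$$\tr\bigl(\psi_1(c_\lambda-z)\bigr)=\tr\bigl(\psi_0(c_\lambda+1-z')\bigr)$$
for every endomorphism $\psi$. Taking $\psi$ to be the projection onto a summand proves necessity. For sufficiency we may assume that the pencil is indecomposable. Then $\psi$ is the sum of a scalar and a nilpotent endomorphism, and the nilpotent part contributes nothing because it commutes with $z$ and $z'$.
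\end{proof}

\begin{lemma}[{\cite[Lemma 1]{CB1}}]\label{euler}
For objects $X$ and $X'$ of $\cC$,
$$([X],[X'])=\dim\Hom(X,X')+\dim\Hom(X',X)-\dim\Ext^1(X,X').$$
\end{lemma}

\begin{proof}
Define a complex $C^\bullet(X,X')$ with terms
\begin{align*}
C^0=C^2&=\Hom_G(X_0,X'_0)\oplus\Hom_G(X_1,X'_1),\\
C^1&=\Hom_G(V^*\otimes X_0,X'_1)\oplus\Hom_G(V\otimes X_1,X'_0)
\end{align*}
and differentials
$$\psi\mapsto(x\psi_0-\psi_1x,\ y\psi_1-\psi_0y),\qquad(u,v)\mapsto\Bigl(\sum(y_iu_i+v_ix_i),\ \sum(x_iv_i+u_iy_i)\Bigr).$$
Their composite vanishes because the right sides of \eqref{relations} are central. By definition $H^0=\Hom(X,X')$. Writing the structure maps of an extension as triangular matrices shows that $H^1=\Ext^1(X,X')$.

Under the trace pairing used in Lemma \ref{lift}, an element of $C^0(X',X)$ annihilates the image of the second differential exactly when it commutes with $x$ and $y$. So $H^2=\Hom(X',X)^*$. The Euler characteristic of the complex is $([X],[X'])$.
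\end{proof}

\subsection{The root system} \label{roots} For a line $S$, let $N_S$ be its stabilizer, let $R_S$ be the set of reflections fixing it pointwise, and let $x_1,x_2,\xi_1,\xi_2$ be as in \ref{tableaux}. Thus $x_1$ vanishes on $S$, and for $r\in R_S$ we have $\xi_1(r)=\det_{V^*}(r)$ and $\xi_2(r)=1$. The \emph{fiber} of $\gamma\in Q$ at $S$ is the virtual character
$$\fib_S(\gamma)=\gamma_1-\xi_1\gamma_0$$
of $N_S$. Its degree is $\rk\gamma=\dim\gamma_1-\dim\gamma_0$. Expanding the definitions gives
\begin{equation}\label{norm}
(\gamma,\gamma)=\frac1{|G|}\sum_{g\in G}\sum_{\zeta}|\gamma_1(g)-\zeta\gamma_0(g)|^2,
\end{equation}
where $\zeta$ runs over the two eigenvalues of $g$ on $V^*$, and
\begin{equation}\label{ell}
\ell(\gamma)=\Bigl(c_\lambda-\sum_{r\in R}c_r\Bigr)\rk\gamma-\dim\gamma_0+\sum_{r\in R}c_r\,\fib_{\mathrm{fix}(r)}(\gamma)(r).
\end{equation}

By \eqref{norm} the form is positive semi-definite, and $(\gamma,\gamma)=0$ if and only if all fibers of $\gamma$ vanish. On a connected component of $\Gamma$, let $\delta$ be the vector whose coefficient at each vertex is the dimension of the corresponding $G$-module. It lies in the radical of the form, so the component is an affine Dynkin diagram and $\delta$ spans its radical. By \eqref{ell} we have $\ell(\delta)=-\dim\delta_0\neq0$.

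Let $Q_\ell\subset Q$ consist of the vectors whose projection to each component is killed by $\ell$. We have shown that \emph{the form is even and positive definite on $Q_\ell$}. Its vectors of norm $2$ are exactly the elements of $\Phi$, which is therefore a finite simply laced root system. By Lemma \ref{lift}, the class of every object of $\cC$ lies in $Q_\ell$.

The classes of the indecomposable representations of a quiver are its positive roots \cite{Kac}. Hence $\Phi^+$ is the set of classes of indecomposable pencils killed by $\ell$, and each element of $\Phi^+$ is the class of an object of $\cC$.

\subsection{Indecomposable pencils} \label{list} For $k\ge0$ let $P_k=(\CC[V]^{k-1},\CC[V]^k)$, with $x$ acting by multiplication, and let $I_k=((\CC[V]^k)^*,(\CC[V]^{k-1})^*)$, with $x$ acting by its transpose. Here $\CC[V]^{-1}=0$. Given a line $S$, a character $\chi$ of $N_S$ and $k\ge1$, let $J(S,\chi,k)$ be induced from $N_S$ to $G$ from the pieces of degrees $-1$ and $0$ of $\chi\otimes\CC[x_1,x_2^{\pm1}]/(x_1^k)$. The indecomposable pencils are
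$$P_k\otimes S^\nu,\qquad I_k\otimes\Lambda^2V\otimes S^\nu,\qquad J(S,\chi,k).$$

For trivial $G$ this is Kronecker's theorem. That theorem also provides a canonical split filtration, each layer of which is a sum of copies of one $I_k$, a sum of copies of one $P_k$, or a torsion sheaf on $\mathbb P(V)$. For general $G$ the filtration is $G$-stable, and averaging splits it equivariantly. Layers of the first two kinds are $I_k$ or $P_k$ tensored with a $G$-module. The torsion sheaf is induced from the stabilizers of points in its support, where we put $x_1/x_2$ in Jordan form using an eigenbasis for $N_S$.

We use the following facts from Kronecker's theory, in which $G$ plays no role. We have $\End(P_k)=\End(I_k)=\CC$. The only indecomposable pencils with a non-zero map to $P_k$ are the $P_j$ with $j\le k$.

The fibers of $P_k\otimes S^\nu$ and $I_k\otimes\Lambda^2V\otimes S^\nu$ at $S$ are $\xi_2^kS^\nu$ and $-\xi_2^{-k-1}S^\nu$. By \eqref{ell}, these pencils are killed by $\ell$ exactly when $c_\nu=c_\lambda-k$ and $c_\nu=c_\lambda+k+1$, respectively. So each $\nu$ with $c_\nu-c_\lambda\in\ZZ$ gives a root $\beta_\nu\in\Phi$ with
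\begin{equation}\label{fiber}
\fib_S(\beta_\nu)=\xi_2^{\,c_\lambda-c_\nu}\,S^\nu .
\end{equation}
Namely, $\beta_\nu$ is the class of the first pencil if $c_\nu\le c_\lambda$, and minus the class of the second if $c_\nu>c_\lambda$. This agrees with our earlier notation $\beta_\lambda$ and $\beta_\mu$.

The fiber of $J(S,\chi,k)$ at $S$ is $\chi-\chi'$, where $\chi'=\chi\,(\xi_1/\xi_2)^k$. Its fibers at lines outside the orbit of $S$ are zero. By \eqref{ell} it is killed by $\ell$ exactly when
\begin{equation}\label{regular}
k=\sum_{r\in R_S}c_r\bigl(\chi(r)-\chi'(r)\bigr).
\end{equation}
In that case we call its class a \emph{regular root}.

\section{Existence of maps}

\subsection{Objects with the same class} The following lemma is the source of all the maps we construct.

\begin{lemma}\label{key}
If $X$ and $X'$ are non-zero objects of $\cC$ with $[X]=[X']$, then $\Hom(X,X')\ne0$.
\end{lemma}

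\begin{proof}
We use induction on dimension. Suppose $\Hom(X,X')=0$. Since $([X],[X'])>0$, Lemma \ref{euler} gives a non-zero map $g:X'\to X$, and it cannot be an isomorphism. Its cokernel and kernel are therefore non-zero objects with the same class and of smaller dimension. By induction there is a non-zero map $\mathrm{coker}(g)\to\ker(g)$. The composite $X\to\mathrm{coker}(g)\to\ker(g)\to X'$ is non-zero, a contradiction.
\end{proof}

For a $G$-module $A$ whose constituents satisfy $c_\nu-c_\lambda\in\ZZ$, let $\beta_A$ be the sum of the $\beta_\nu$ over its constituents, counted with multiplicity.

\begin{lemma}\label{cone}
We have $h(\lambda,\mu)\neq0$ if and only if there are $A$ and $B$ satisfying condition {\rm(a)} of Theorem \ref{existence} such that
\begin{equation}\label{sum}
\beta_\mu+\beta_B-\beta_\lambda-\beta_A\quad\text{is a (possibly empty) sum of regular roots.}
\end{equation}
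In that case we may take $\dim A<\dim S^\mu$.
\end{lemma}

\begin{proof}
By \ref{list}, the existence of $A$ and $B$ means that $\beta_\mu-\beta_\lambda$ is a sum of classes of indecomposable pencils killed by $\ell$, none of which has the form $P_k\otimes S^\nu$ with $k\le m$.

Suppose this holds. By Lemma \ref{lift} the direct sum of these pencils underlies an object $Z$ of $\cC$. The pencil underlying $Y$ is $P_m\otimes S^\mu$, so $\Hom(Z,Y)=0$. On the other hand $X_\lambda\oplus Z$ and $Y$ have the same class. Lemma \ref{key} now gives $\Hom(X_\lambda,Y)\ne0$, and \eqref{hom} applies.

Conversely, if $h(\lambda,\mu)\ne0$ then $X_\lambda$ embeds in $Y$. Decompose the pencil underlying $Y/X_\lambda$ into indecomposables. Each summand is killed by $\ell$, by Lemma \ref{lift}, and is a proper quotient of $P_m\otimes S^\mu$. A non-zero map from $P_m\otimes S^\mu$ to $P_k\otimes S^\nu$ with $k\le m$ is an isomorphism, so no summand has this form. This gives $A$ and $B$.

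Finally, the summands of the form $P_k\otimes S^\nu$ make up a quotient of $P_m\otimes S^\mu$ of rank $\dim A$. The kernel of this quotient map is a non-zero subpencil of $P_m\otimes S^\mu$. All its summands therefore have the form $P_j\otimes S^\nu$, and its rank is positive. Hence $\dim A<\dim S^\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}} Fix $A$ and $B$ satisfying (a). We show that (b) is equivalent to \eqref{sum}. The theorem then follows from Lemma \ref{cone}, the bound on $\dim B$ coming from $\dim(S^\lambda\oplus A)=\dim(S^\mu\oplus B)$.

For characters of $N_S$, write $\chi'\succeq\chi$ if the right side $k$ of \eqref{regular} is a non-negative integer and $\chi'=\chi\,(\xi_1/\xi_2)^k$. This relation is reflexive and transitive. For a tableau $T$ of $S^\nu$ along $S$, put $\hat\chi_T=\chi_T\,\xi_2^{\,c_\lambda-c_\nu}$. We have
$$c_{T,1}=\sum_{r\in R_S}c_r\hat\chi_T(r)\qquad\text{and}\qquad c_{T,1}+c_{T,2}=\sum_{r\in R}c_r-c_\nu .$$
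It follows that $T\succeq U$ if and only if $\hat\chi_T\succeq\hat\chi_U$, and that in this case $k=m_1(T,U)$. Let $\gamma=\beta_\mu+\beta_B-\beta_\lambda-\beta_A$. By \eqref{fiber},
\begin{equation}\label{difference}
\fib_S(\gamma)=\sum_U\hat\chi_U-\sum_T\hat\chi_T,
\end{equation}
where $U$ runs over the tableaux of $S^\mu\oplus B$ and $T$ over those of $S^\lambda\oplus A$.

Assume \eqref{sum}. Then $\fib_S(\gamma)=\sum_i(\chi_i-\chi_i')$ for some characters with $\chi'_i\succeq\chi_i$. By \eqref{difference} the multisets $\{\hat\chi_U\}\sqcup\{\chi'_i\}$ and $\{\hat\chi_T\}\sqcup\{\chi_i\}$ are equal. Fix a bijection from the first to the second that preserves characters. Start at $\hat\chi_U$ and apply the bijection. Whenever we arrive at some $\chi_i$, pass to $\chi_i'$ and apply the bijection again. No index $i$ can be visited twice, so the process ends at some $\hat\chi_T$, and $T\succeq U$ by transitivity. Different $U$ lead to different $T$, and there are equally many of each. This proves (b).

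Now assume (b). Choose one line $S$ in each orbit of reflecting lines. Let $\rho$ be the sum of the regular roots $[J(S,\hat\chi_U,m_1(T,U))]$, over these lines and over the matched pairs with $m_1(T,U)>0$. Along a line that is not reflecting, $m_1$ is always zero, so matched tableaux have $\hat\chi_T=\hat\chi_U$. By \eqref{difference}, every fiber of $\gamma-\rho$ vanishes, and by \eqref{norm} its norm is zero. Since it lies in $Q_\ell$, we conclude that $\gamma=\rho$. This is \eqref{sum}. \qed

\section{Dimensions of spaces of maps}

\subsection{Stability} Fix $\theta$. A non-zero object of $\cC$ is \emph{semistable} if no non-zero subobject has larger slope, and \emph{stable} if all non-zero proper subobjects have smaller slope. We recall the standard consequences (see \cite{Rud}). Each object has a unique Harder--Narasimhan filtration, with semistable layers whose slopes strictly decrease from bottom to top. There are no non-zero maps from a semistable object to one of smaller slope. The semistable objects of a given slope, together with $0$, form an abelian subcategory closed under extensions, whose simple objects are the stable ones. Refining the Harder--Narasimhan filtration thus attaches to each object a multiset of \emph{stable factors}.

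Call $X$ \emph{rigid} if $\Ext^1(X,X)=0$. A stable object $X$ has $\End(X)=\CC$, so Lemma \ref{euler} gives
$$0<([X],[X])=2-\dim\Ext^1(X,X).$$
As the form is even, $X$ is rigid and $[X]\in\Phi^+$. For $\gamma\in\Phi^+$, let $n_\theta(\gamma)$ be the number of stable factors of $Y$ of class $\gamma$. We will show that these numbers are the labels of \ref{dims}.

The next lemma is the analog of Mukai's lemma for sheaves on a K3 surface.

\begin{lemma}\label{mukai}
The Harder--Narasimhan layers of a rigid object are rigid.
\end{lemma}

\begin{proof}
By induction it suffices to prove the following: if $X$ is rigid, $X'\subset X$, $X''=X/X'$ and $\Hom(X',X'')=0$, then $X'$ and $X''$ are rigid. Let $D\subset C^\bullet(X,X)$ be the subcomplex of maps preserving $X'$. The quotient complex is $C^\bullet(X',X'')$, whose $H^0$ vanishes, so $H^1(D)$ embeds in $\Ext^1(X,X)=0$. Next, $D$ surjects onto $C^\bullet(X',X')\oplus C^\bullet(X'',X'')$ with kernel $C^\bullet(X'',X')$. The $H^2$ of this kernel is $\Hom(X',X'')^*=0$. Hence $H^1(D)=0$ surjects onto $\Ext^1(X',X')\oplus\Ext^1(X'',X'')$.
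\end{proof}

\begin{lemma}\label{semistable}
For every $\theta$, each $\gamma\in\Phi^+$ is the class of a semistable object.
\end{lemma}

\begin{proof}
Subtracting a multiple of the dimension from $\theta$, we may assume that $\theta(\gamma)=0$. For an object $X$ of class $\gamma$, let $M(X)\geq0$ be the maximum of $\theta$ on its subobjects, and let $X'$ be a subobject of least dimension attaining it. Such objects $X$ exist by \ref{roots}. Choose one with $M(X)$ minimal and, subject to this, with $\dim X'$ maximal. We must show that $M(X)=0$.

Otherwise $X'$ and $X''=X/X'$ are non-zero. Their classes have norm at least $2$ and their sum has norm $2$, so $([X'],[X''])<0$. By Lemma \ref{euler} there is a non-split extension
$$0\to X''\to\tilde X\to X'\to0 .$$
Let $W\subset\tilde X$ be a subobject, with image $W'\subset X'$. Since $\theta\le0$ on subobjects of $X''$, we have $\theta(W)\le\theta(W')\le M(X)$. If $\theta(W)=M(X)$ then $W'=X'$, and $\dim W>\dim X'$ because the extension does not split. This contradicts the choice of $X$.
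\end{proof}

\subsection{Proof of Theorem \ref{dimension}} We treat the start of the segment, its end, and then the changes in between.

At $\theta^0$ the pencil $P_k\otimes S^\nu$ has slope $k/(2k+1)$. By \ref{list}, a proper subpencil of $P_m\otimes S^\mu$ is a sum of such pencils with $k<m$. So $Y$ is stable at $\theta^0$, and hence near $\theta^0$. In particular $Y$ is rigid, and $n_\theta$ starts as the initial labeling.

Near $\theta^1$ the root $\beta_\lambda$ has strictly larger slope than every other element of $\Phi^+$. The stable factors of this class, if there are any, form the bottom layer of the Harder--Narasimhan filtration of $Y$. That layer is a direct sum of copies of $X_\lambda$, and $X_\lambda$ has no non-zero maps to the other layers. So at the end $n_\theta(\beta_\lambda)=h(\lambda,\mu)$, by \eqref{hom}.

Now fix a point $\theta_*$ of the segment and a Harder--Narasimhan layer $W$ of $Y$ for $\theta_*$. Let $\Psi\subset\Phi^+$ be the set of roots with the same $\theta_*$-slope as $W$. Only finitely many classes of subobjects and quotients of $W$ occur. Therefore, for $\theta$ near $\theta_*$, the $\theta$-stable factors of $W$ have slopes close to that of $W$, and so have classes in $\Psi$. It follows that the Harder--Narasimhan filtration of $Y$ for $\theta$ refines the one for $\theta_*$, and that the numbers $n_\theta(\gamma)$ for $\gamma\in\Psi$ count the $\theta$-stable factors of $W$. Roots whose $\theta_*$-slope is not that of any layer have $n_\theta=0$ nearby.

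If $\Psi$ is a single root or an orthogonal pair, these numbers are determined by $[W]$ and do not change. The remaining case is $\Psi=\{\gamma,\gamma+\gamma',\gamma'\}$ with $(\gamma,\gamma')=-1$. Let $\mathcal W$ be the category of $\theta_*$-semistable objects of this slope. By Lemma \ref{semistable} it contains objects $E$ and $E'$ of classes $\gamma$ and $\gamma'$. They are simple in $\mathcal W$, since their stable factors have classes in $\Psi$. By Lemma \ref{key} any simple object of $\mathcal W$ has a non-zero map to $E$, $E'$ or $E\oplus E'$, so there are no other simple objects.

Lemma \ref{euler} gives $\dim\Ext^1(E,E')=\dim\Ext^1(E',E)=1$. Let $F$ be the non-split extension with top $E$ and socle $E'$, and let $F'$ be the one with top $E'$ and socle $E$. Lemma \ref{euler} also shows that $\Ext^1$ between $F$ or $F'$ and $E$ or $E'$ vanishes in both directions. Thus $F$ and $F'$ are projective and injective in $\mathcal W$, and every object of $\mathcal W$ is a quotient of a sum of copies of them. If one of these copies maps injectively then it splits off, and if none does then the object is semisimple. Hence
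$$W\cong E^{\oplus p}\oplus E'^{\oplus p'}\oplus F^{\oplus q}\oplus F'^{\oplus q'} .$$
By Lemma \ref{mukai} the object $W$ is rigid, so $\min(p,p')=0$.

On the side of $\theta_*$ where $E$ has larger slope than $E'$, the objects $E$, $E'$ and $F$ are stable, while $F'$ has stable factors $E$ and $E'$. On the other side the roles of $F$ and $F'$ are exchanged. So the values of $n_\theta$ on $\gamma,\gamma+\gamma',\gamma'$ on the two sides are
$$(p+q',\ q,\ p'+q')\qquad\text{and}\qquad(p+q,\ q',\ p'+q).$$
Since $\min(p,p')=0$, each triple is obtained from the other by \eqref{rule}. \qed

\subsection{The bound in Corollary \ref{six}} Put $h=h(\lambda,\mu)$. The object $Y$ contains $X_\lambda^{\oplus h}$, and the class $\beta_\mu-h\beta_\lambda$ of the quotient is a sum of elements of $\Phi^+$. The root $\beta_\lambda$ is simple in $\Phi$, because it is simple in $\Gamma$. So $h$ is at most the coefficient of a simple root in a positive root of a finite root system, and this is at most $6$. The case of equality is in \ref{G19}.

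\section{Examples}

\subsection{$G=S_3$} Take $c=1/3$, $S^\lambda=V$ and $\mu$ trivial. The $c$-function has the values $0,1,2$ on the trivial, reflection and sign representations, and there are no regular roots. Thus $\Phi^+$ consists of $\beta_\lambda$, $\beta_\mu$ and $-\beta_{\mathrm{sgn}}=\beta_\mu-\beta_\lambda$. Theorem \ref{existence} applies with $A=0$ and $B=\mathrm{sgn}$. The labels $(0,1,0)$ become $(1,0,1)$, so $h(\lambda,\mu)=1$.

\subsection{$G=G_4$} \label{G4} Let $\omega=e^{2\pi i/3}$, let $s$ be a reflection with $s\alpha_s=\omega\alpha_s$, and let $w\in G$ have order $4$. The irreducible representations are as follows.
\begin{itemize}
\item There are three linear characters $\epsilon_j$, with $\epsilon_j(s)=\omega^j$ and $\epsilon_j(w)=1$.
\item There are three of dimension two. On these $w$ has eigenvalues $\pm i$, and the eigenvalues of $s$ are two distinct cube roots of unity.
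\item There is one, $\tau$, of dimension three. On it $s$ has eigenvalues $1,\omega,\omega^2$ and $w$ has eigenvalues $1,-1,-1$.
\end{itemize}
Put $k_j=c_s(1-\omega^j)+c_{s^2}(1-\omega^{2j})$. Then $c_\nu$ is four times the mean of $k_j$ over the eigenvalues $\omega^j$ of $s$ on $S^\nu$.

Suppose $m=c_\tau=\frac43(k_1+k_2)$ is a positive integer. We claim that there is a non-zero map $\Delta_c(\tau)\to\Delta_c(\epsilon_0)$ if and only if
\begin{enumerate}
\item $m\equiv2\pmod4$, or
\item $m\equiv0\pmod4$, $\ k_1\in\frac12+\ZZ$, $\ 4k_1\not\equiv1\pmod3$, $\ k_1<2k_2$ and $k_2<2k_1$.
\end{enumerate}

Here $A=0$ and $\dim B=2$. The lines to be checked are an eigenline of $w$ and the two eigenlines of $s$. Along the eigenline of $w$ with $\xi_2(w)=i$, attach to a tableau $T$ of $S^\nu$ with $\chi_T(w)=i^a$ the residue $c_\nu-a$ modulo $4$. Along the non-reflecting eigenline of $s$, attach to a tableau with $\chi_T(s)=\omega^j$ the residue $c_\nu-j$ modulo $3$. Matched tableaux must have equal residues. Along the eigenlines of $s$ there is also a parity condition coming from $-1\in G$.

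The residues of $\tau$ are $m,m+2,m+2$ modulo $4$ and $0,1,2$ modulo $3$, while the residue of $\epsilon_0$ is $0$ in both cases. So $m$ must be even. If $m\equiv2\pmod4$, the residues match when $B$ is the two-dimensional irreducible on which $s$ has eigenvalues $\omega,\omega^2$. Its $c$-function is $3m/2>m$.

If $m\equiv0\pmod4$, then $B$ must have residues $2,2$ modulo $4$ and $1,2$ modulo $3$. So it is a sum of two distinct linear characters, which are non-trivial by condition (a). Thus $B=\epsilon_1\oplus\epsilon_2$. The requirements $4k_j>m$, $4k_j\equiv2\pmod4$ and $\{4k_1-1,4k_2-2\}\equiv\{1,2\}\pmod3$ are those listed in (2). In both cases the parity conditions hold, and along $\mathrm{fix}(s)$ we match tableaux with the same eigenvalue of $s$. This proves the claim.

Whenever $m$ is even, every line carries a compatible pair with $m_1=0$ and $m_2=m$. So on the line $k_1+k_2=3$ in parameter space, the necessary conditions of \cite{GGJL} and of Theorem \ref{bound} hold everywhere, but a map exists only at $k_1=k_2=3/2$.

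\subsection{$G=G_{19}$} \label{G19} This group is the product of the binary icosahedral group and the scalar matrices of order dividing $60$. Both its degrees are $60$. Its coinvariant algebra is the regular representation, lives in degrees $0,\dots,118$, and agrees with $\CC[V]$ below degree $60$. The character $\Lambda^2V$ occurs in it only in degree $118$.

For a reflecting line $S$, let $G_S$ be its pointwise stabilizer. Choose $c$ so that, for every such $S$, the element $\sum_{r\in R_S}c_r(1-r)$ acts on $x_1^j$ by $j$ for $0\le j<|G_S|$. Let $n_{S,j}$ be the multiplicity in $S^\nu$ of the $G_S$-character of $x_1^j$. By the Gutkin--Opdam formula \cite[Section 2]{Opd}, the sum of the degrees in which $S^\nu$ occurs in the coinvariant algebra, counted with multiplicity, is $\sum_{S,j}j\,n_{S,j}$. Thus $c_\nu$ is the mean of these degrees.

The action of the scalars determines these degrees modulo $60$. A constituent $S^\nu$ of $\CC[V]^{59}$ therefore occurs only in degree $59$, with multiplicity $\dim S^\nu$, and has $c_\nu=59$. A constituent of $\Lambda^2V^*\otimes\CC[V]^{58}$ is non-trivial, so it occurs only in degree $60$ and has $c_\nu=60$.

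Take $\mu$ trivial and $S^\lambda=\CC[V]^5\otimes(\Lambda^2V^*)^{\otimes27}$. This is irreducible of dimension $6$, and the action of the scalars shows that it occurs in degree $59$. The right sides of \eqref{relations} vanish on $Y$, so setting $y=0$ gives a second object $Y'$ with the same underlying pencil $P_{59}$. By Lemma \ref{key} there is a non-zero map $Y\to Y'$, and it is a scalar because $\End(P_{59})=\CC$. Hence $y=0$ on $Y$: every polynomial of degree $59$ is killed by the Dunkl operators. It follows that $h(\lambda,\mu)=6$, which completes the proof of Corollary \ref{six}.

\subsection{$G=S_4$} \label{S4} Let $V$ be the reflection representation and let $c=1/4$. The linear forms are killed by the Dunkl operators, so $h((3,1),(4))\neq0$. The $c$-function has the values $0,1,\frac32,2,3$ on $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$. Condition (a) of Theorem \ref{existence} and equality of dimensions would force $A=0$ and $B=\mathrm{sgn}^{\oplus2}$.

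Take a flag in which $V_2$ is a reflecting hyperplane. Then $c_{T,1}=\pm\frac14$, and the two tableaux of a compatible pair must have the same sign. But $S^{(3,1)}$ has two tableaux with positive sign, while $S^{(4)}\oplus B$ has only one. So in rank three a non-zero map need not give a matching.

\end{document}
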